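\documentclass[11pt,paper=a4,oneside]{scrartcl}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cq}{c^{(q)}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mt}{\underline{\phantom{1}}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}
\setlist[enumerate,1]{label=(\alph*)}

\title{Dynamic positions and the polynomial composition property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The map $\chi$ of SHA-3 belongs to a family of shift-invariant functions that compose like polynomials. Kriepke attached a similar family to every landscape and proved that it has this polynomial composition property exactly when the landscape is quasi-conserved. The known proofs multiply out a product and remove the unwanted terms by a case analysis.

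We give a short proof of the full theorem which needs no such expansion. A quasi-conserved landscape need not conserve the set of positions at which it matches, but it conserves a larger set, the set of dynamic positions. Once this set is fixed, the functions of the family are the powers of a single linear operator, and the polynomial composition property follows at once.
\end{abstract}

\section{Introduction}

Many symmetric primitives obtain their nonlinearity from a function on $\F_2^n$ that applies the same local rule at every position. The best known of these shift-invariant functions is Daemen's map \cite{daemen}
\[
  \chi(x)_i=x_i+(1+x_{i+1})x_{i+2},
\]
the nonlinear layer of SHA-3. Kriepke and Kyureghyan \cite{kk24,kk26} found functions $\gamma_0=\id,\gamma_1,\gamma_2,\ldots$ with $\chi=\gamma_0+\gamma_1$ such that
\begin{equation}\label{eq:pcp}
  \gamma_j\circ\left(\sum_{r=0}^s\alpha_r\gamma_r\right)=\sum_{r=0}^s\alpha_r\gamma_{r+j}
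\end{equation}
whenever $\alpha_0=1$. Questions about inverses and iterates thereby become questions about polynomials over $\F_2$. The identity was extended to a generalization of $\chi$ in \cite{lyu-chi}, and to the rules given by bifix-free strings in \cite{zhao}.

Kriepke then defined functions $\gamma_j$ for an arbitrary landscape and showed that \eqref{eq:pcp} holds if and only if the landscape is quasi-conserved. This result was announced in \cite{wcc}, and we know of two proofs. One is Kriepke's \cite[Section 5]{kriepke}. The other is due to Lyu, Zheng, Yuan and Hu \cite{lyu}, who work over $\F_2^n$ for large $n$ and treat $\F_2^\Z$ in an appendix. To derive \eqref{eq:pcp}, both substitute a sum into the product defining $\gamma_j$, multiply out, and show case by case that the unwanted terms vanish.

In this paper we explain \eqref{eq:pcp} by an invariant. Call a position $i$ \emph{dynamic} for $x$ if $\gamma_j(x)_i=1$ for some $j\geq1$. There is a linear operator $L$, depending only on the set of dynamic positions of $x$, such that $\gamma_j(x)=L^jx$ for all $j$. We show that changing $x$ at its dynamic positions leaves this set unchanged, provided that $x$ vanishes far to the right, which is no loss of generality. So the same operator serves for $y=\sum_r\alpha_r\gamma_r(x)$, and \eqref{eq:pcp} becomes $L^j\sum_r\alpha_rL^rx=\sum_r\alpha_rL^{r+j}x$.

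This point of view has two precedents. For conserved landscapes, the invariance of the set of matching positions is the classical argument described by Toffoli and Margolus \cite{toffoli}. For $\chi$ itself, Schoone and Daemen \cite{schoone} divide the bits of a state into static and dynamic ones and use this division to linearize $\chi$. We borrow the word ``dynamic'' from them. Our contribution is the invariance of the dynamic positions for every quasi-conserved landscape, and its use in place of the expansion. Remark~\ref{rem:comparison} says which of the remaining steps have counterparts in \cite{kriepke,lyu}.

The paper is organized as follows. Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:qc} we define the two properties and state the theorem. Section~\ref{sec:proof} proves it, for one-sided and two-sided landscapes together and without using any result from the literature. Section~\ref{sec:further} contains two supplements on which the proof does not depend.

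\section{Preliminaries on landscapes}\label{sec:prelim}

We follow the notation of \cite{kriepke}. On $\F_2^\Z$, the shift $S$ is given by $(Sx)_i=x_{i+1}$, the componentwise product is written $\odot$, and $\one$ is the all-one vector.

\begin{definition}
A \emph{landscape} $c$ consists of a finite set $\supp(c)\subseteq\Z$ and a value $a_\ell\in\F_2$ for each $\ell\in\supp(c)$. It is \emph{nondegenerate} if $0\notin\supp(c)$. A vector $x\in\F_2^\Z$ \emph{matches $c$ at $i$} if $x_{i+\ell}=a_\ell$ for all $\ell\in\supp(c)$. We also write $c$ for the function $\F_2^\Z\to\F_2^\Z$ with $c(x)_i=1$ exactly when $x$ matches $c$ at $i$.
\end{definition}

A nondegenerate landscape is displayed as the string of its values, with $*$ at position $0$ and $\mt$ at the other positions outside the support. For instance, $\chi=\id+c$ for $c={*}01$.

Throughout, $c$ is a nondegenerate landscape and $q\in\supp(c)$. We put
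\[
  D=\supp(c)\setminus\{q\}
\]
and let $\cq$ be the landscape with support $D$ and the same values as $c$. Thus $\cq(x)_i$ depends only on the entries of $x$ in $i+D$.

\section{Quasi-conserved landscapes}\label{sec:qc}

Two positions $i,p\in\Z$ are called \emph{neighbors} if $p\in i+D$ or $i\in p+D$.

\begin{definition}\label{def:qc}
The pair $(c,q)$ is \emph{quasi-conserved} if no vector $x\in\F_2^\Z$ matches $c$ at two neighbors. Equivalently, $S^\ell c\odot c=0$ for all $\ell\in D$.
\end{definition}

\subsection{The polynomial composition property}

\begin{definition}
Set $\gamma_0=\id$, $\gamma_1=c$ and $\gamma_{j+1}=\cq\odot S^q\gamma_j$ for $j\geq1$. The pair $(c,q)$ has the \emph{polynomial composition property} if \eqref{eq:pcp} holds on $\F_2^\Z$ for all $j,s\geq0$ and all $\alpha_0,\ldots,\alpha_s\in\F_2$ with $\alpha_0=1$.
\end{definition}

\subsection{The main result}

\begin{theorem}[{\cite[Theorem 3.19]{kriepke}}]\label{thm:main}
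For a nondegenerate landscape $c$ and $q\in\supp(c)$, the following are equivalent:
\begin{enumerate}
  \item $(c,q)$ is quasi-conserved.
  \item $(c,q)$ has the polynomial composition property.
\end{enumerate}
\end{theorem}

\begin{remark}
Definition~\ref{def:qc} is the condition of \cite[Lemma 3.8(b)]{kriepke}, which is the one used in the proofs there, and it agrees with the definition in \cite{lyu}. The wording of \cite[Definition 3.1]{kriepke} additionally excludes conserved landscapes, those which also satisfy $S^qc\odot c=0$. Theorem~\ref{thm:main} covers both kinds of landscapes. It shows that the conserved ones satisfy (b) as well, so they have to be admitted in (a).
\end{remark}

We say that $(c,q)$ is \emph{normed} if $q>0$ and $a_q=1$. As in \cite{kriepke}, two symmetries reduce the theorem to this case.

\begin{lemma}\label{lem:normed}
It suffices to prove Theorem~\ref{thm:main} for normed pairs.
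\end{lemma}

\begin{proof}
Renaming each position $i$ as $-i$ changes the sign of $q$ and affects neither (a) nor (b). Exchanging the values $0$ and $1$ in $c$ replaces $\gamma_j(x)$ by $\gamma_j(x+\one)$ for every $j\geq1$. This preserves (a). It also preserves (b), because for $j\geq1$ the new identity \eqref{eq:pcp} at $x$ is the old one at $x+\one$, and for $j=0$ the identity is trivial.
\end{proof}

\section{Dynamic positions}\label{sec:proof}

\begin{assumption}
In this section $(c,q)$ is normed.
\end{assumption}

Since $a_q=1$, the recurrence
\begin{equation}\label{eq:rec}
  \gamma_{j+1}(x)_i=\cq(x)_i\,\gamma_j(x)_{i+q}
\end{equation}
holds for all $j\geq0$. In particular, for $j\geq1$,
\begin{equation}\label{eq:ends}
  \gamma_j(x)_i=1\quad\Longrightarrow\quad \cq(x)_i=1\ \text{ and }\ x_{i+jq}=1.
\end{equation}

\begin{definition}
The set of \emph{dynamic positions} of $x\in\F_2^\Z$ is
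\[
  A(x)=\{i\in\Z:\gamma_j(x)_i=1\text{ for some }j\geq1\}.
\]
\end{definition}

By \eqref{eq:rec},
\begin{equation}\label{eq:A}
  i\in A(x)\quad\Longleftrightarrow\quad \cq(x)_i=1\ \text{ and }\ \bigl(x_{i+q}=1\text{ or }i+q\in A(x)\bigr).
\end{equation}
Let $W$ be the set of all $x\in\F_2^\Z$ with $x_i=0$ for all sufficiently large $i$. For $x\in W$ the set $A(x)$ is bounded above, by \eqref{eq:ends} and $q>0$.

\begin{example}
For $c={*}01$ and $q=2$, a position is dynamic exactly when the next $1$ to its right is at an even distance. Let $x$ have a single $1$, at position $0$. Then $x$ matches $c$ only at $-2$, while $\chi(x)$ matches $c$ at $-2$ and $-4$. The matching positions have changed, but both vectors have the dynamic positions $-2,-4,-6,\ldots$
\end{example}

The first lemma extends the defining property of a quasi-conserved pair from matching positions to dynamic positions.

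\begin{lemma}\label{lem:separated}
Let $(c,q)$ be quasi-conserved and $x\in W$. Then $A(x)$ does not contain two neighbors.
\end{lemma}

\begin{proof}
Otherwise choose neighbors $i,p\in A(x)$ with $i+p$ maximal. By \eqref{eq:A}, $x$ matches $\cq$ at $i$ and at $p$. Set the entries of $x$ at $i+q$ and $p+q$ to $1$. The resulting vector cannot match $c$ at both $i$ and $p$, so we must have changed an entry in $(i+D)\cup(p+D)$. By symmetry we may assume that it is the entry at $i+q$. Then $x_{i+q}=0$, so $i+q\in A(x)$ by \eqref{eq:A}. Moreover, $i+q\in p+D$ because $q\notin D$. Hence $i+q$ and $p$ are neighbors in $A(x)$ with a larger sum, a contradiction.
\end{proof}

The second lemma provides the invariant.

\begin{lemma}\label{lem:conserved}
Let $(c,q)$ be quasi-conserved and $x\in W$. If $y\in\F_2^\Z$ agrees with $x$ outside $A(x)$, then $A(y)=A(x)$.
\end{lemma}

\begin{proof}
Suppose that $A(x)\setminus A(y)$ is non-empty and let $i$ be its largest element. By Lemma~\ref{lem:separated}, $y$ agrees with $x$ on $i+D$, so $\cq(y)_i=\cq(x)_i=1$. If $i+q\in A(x)$, then $i+q\in A(y)$ by the choice of $i$. If not, then $y_{i+q}=x_{i+q}=1$ by \eqref{eq:A}. Either way \eqref{eq:A} gives $i\in A(y)$, a contradiction. Thus $A(x)\subseteq A(y)$.

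It follows that $x$ agrees with $y$ outside $A(y)$. Also $y\in W$, since $A(x)$ is bounded above. We may therefore exchange $x$ and $y$, which gives $A(y)\subseteq A(x)$.
\end{proof}

We now obtain the first implication of the theorem.

\begin{lemma}\label{lem:forward}
If $(c,q)$ is quasi-conserved, then it has the polynomial composition property.
\end{lemma}

\begin{proof}
Each coordinate of either side of \eqref{eq:pcp} depends on only finitely many entries of the argument. So it suffices to verify \eqref{eq:pcp} at vectors $x\in W$. Define a linear operator $L_x$ on $\F_2^\Z$ by
\[
  (L_xv)_i=\begin{cases} v_{i+q}, & i\in A(x),\\ 0, & i\notin A(x).\end{cases}
\]
Then $\gamma_{j+1}(x)=L_x\gamma_j(x)$ for all $j\geq0$. Indeed, outside $A(x)$ both sides vanish, and at $i\in A(x)$ this is \eqref{eq:rec} with $\cq(x)_i=1$. Hence $\gamma_j(x)=L_x^jx$ for every $x\in W$.

Let $y=\sum_{r=0}^s\alpha_r\gamma_r(x)$. Since $\alpha_0=1$, the vector $y$ agrees with $x$ outside $A(x)$. So $y\in W$, and $L_y=L_x$ by Lemma~\ref{lem:conserved}. Therefore
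\[
  \gamma_j(y)=L_x^jy=L_x^j\sum_{r=0}^s\alpha_rL_x^rx=\sum_{r=0}^s\alpha_r\gamma_{r+j}(x).\qedhere
\]
\end{proof}

It remains to prove the converse.

\begin{lemma}\label{lem:converse}
If $(c,q)$ has the polynomial composition property, then it is quasi-conserved.
\end{lemma}

\begin{proof}
Suppose not. After a shift, some $x$ matches $c$ at $0$ and at some $\ell\in D$. This involves only finitely many entries, so we may take $x\in W$. The vector $y=x+c(x)$ has $y_\ell\neq a_\ell$, so $\cq(y)_0=0$. By \eqref{eq:pcp} and \eqref{eq:ends},
\[
  \gamma_j(x)_0+\gamma_{j+1}(x)_0=\gamma_j(y)_0=0\qquad\text{for all }j\geq1.
\]
As $\gamma_1(x)_0=1$, we get $\gamma_j(x)_0=1$ for all $j\geq1$. By \eqref{eq:ends} this forces $x_{jq}=1$ for all $j\geq1$, contradicting $x\in W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
This follows from Lemmas~\ref{lem:normed}, \ref{lem:forward} and~\ref{lem:converse}.
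\end{proof}

\begin{remark}\label{rem:comparison}
Lemma~\ref{lem:separated} is a pointwise form of the identity $S^\ell\gamma_r\odot\gamma_j=0$ for $\ell\in D$ and $r,j\geq1$, which is \cite[Lemma 5.10]{kriepke} and \cite[Lemma III.3]{lyu}. The descent behind our proof is also present there. The single extremal choice replaces the four lemmas used for it in \cite{kriepke} and the induction with several cases in \cite{lyu}.

In both works the longest step comes after this identity. It is the analysis of the expanded product in \cite[Lemmas 5.11, 5.12 and 5.14]{kriepke} and in \cite[Lemma III.4]{lyu}. Lemma~\ref{lem:conserved} and the operator $L_x$ make that step unnecessary.

Lemma~\ref{lem:converse} is a shortened form of the argument with $j$-nice vectors in \cite[Section 5]{kriepke}. Taking $x\in W$ removes its case distinction on $\ell$.
\end{remark}

\section{A single identity and the finite-dimensional case}\label{sec:further}

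Open Problem 5.19 of \cite{kriepke} asks whether the simplest nontrivial instance of \eqref{eq:pcp} already implies that $(c,q)$ is quasi-conserved. The converse in \cite{lyu} works from this instance over $\F_2^n$, and we take from it the idea of flipping the entry $x_q$. Over $\F_2^\Z$ the argument is brief.

\begin{lemma}
If $c\circ(\id+c)=c+\gamma_2$, then $(c,q)$ is quasi-conserved.
\end{lemma}

\begin{proof}
As in Lemma~\ref{lem:normed}, we may assume that $(c,q)$ is normed. Suppose that it is not quasi-conserved, and let $\ell\in D$ be minimal such that some $x$ matches $c$ at $0$ and $\ell$. If $z$ is any vector with $\cq(z)_0=c(z)_\ell=1$, then $z+c(z)$ does not match $c$ at $0$, and coordinate $0$ of the assumed identity reads
\begin{equation}\label{eq:forced}
  0=z_q+c(z)_q.
\end{equation}
In particular, $c(x)_q=x_q=1$.

Put $m=\max\supp(c)$, take $t\in\{q,q+m\}$, and let $z$ be $x$ with the entry at $t$ flipped. For $t=q$ only the first summand in \eqref{eq:forced} changes, and for $t=q+m$ only the second, so \eqref{eq:forced} fails for $z$. Since $t\notin D$, we still have $\cq(z)_0=1$. Hence $c(z)_\ell=0$, and so $t\in\ell+\supp(c)$.

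The choice $t=q+m$ gives $\ell\geq q$. The choice $t=q$ gives $q-\ell\in D$, as $\ell\neq0$. But $S^\ell x$ matches $c$ at $0$ and at $q-\ell\leq0<\ell$, contradicting the minimality of $\ell$.
\end{proof}

\begin{remark}
Restricting \eqref{eq:pcp} to vectors of period $n$ shows that a quasi-conserved pair has the polynomial composition property on $\F_2^n$ for every $n$. It is not enough to assume the condition of Definition~\ref{def:qc} only on $\F_2^n$, although \cite[Remark 5.20]{kriepke} suggests this. Take $c={*}0\mt10$, $q=3$ and $n=6$. A match at $0$ needs $x_1=x_4=0$, while matches at $1$ and at $4$ need $x_4=1$ and $x_1=1$, respectively. So the condition holds on $\F_2^6$. However, for $x=(1,1,0,1,1,0)$ we find $y=x+c(x)=(1,0,0,1,0,0)$ and
\[
  c(y)_0=1\neq0=c(x)_0+\gamma_2(x)_0.
\]
A restriction on $n$, such as the one in \cite{lyu}, is therefore needed for this implication.
\end{remark}

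\end{document}
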